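\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wQ}{\widetilde{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Cox ring of the space of complete quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sections of every line bundle on the space of complete quotients over the projective line, in every rank and degree. The answer is a positive sum over Kirillov--Reshetikhin configurations, whose entries turn out to record orders of vanishing along the boundary. It follows that these spaces are Mori dream spaces, and that the rational curves of any degree in any Grassmannian have a normal crossing compactification whose coarse space is a Mori dream space.
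\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

Let $V=\Bbbk^n$, $0<k<n$, $r=n-k$ and $d\ge1$. Write $Q_d$ for the Quot scheme of exact sequences $0\to E\to V\otimes\cO_{\PP^1}\to F\to0$ in which $F$ has rank $r$ and degree $d$. It is a smooth projective variety of dimension $nd+kr$ \cite{Str}, and it contains the space $\mathring Q_d$ of degree $d$ maps $\PP^1\to\Gr(k,V)$. Let $Z_s$ be the locus where the torsion of $F$ has length at least $s$, so that
\[
Z_d\subset Z_{d-1}\subset\cdots\subset Z_1=Q_d\setminus\mathring Q_d.
\]

\begin{thm}[\cite{HLS,Shao,HS}]\label{known}
Blowing up $Z_d$ and then the proper transforms of $Z_{d-1},\dots,Z_1$ gives a smooth projective variety $\wQ_d$. Its boundary is a simple normal crossing divisor with one component $D_s$ over each $Z_s$. The points of $\wQ_d$ are the complete quotients of $V\otimes\cO_{\PP^1}$.
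\end{thm}

This construction is modelled on complete collineations and complete quadrics. Much more than smoothness is known about those varieties. De Concini and Procesi \cite{DP} found the sections of all their line bundles, and they are Mori dream spaces in the sense of \cite{HK}, that is, their Cox rings are finitely generated (see \cite{Ma1}). Both facts come from a dense orbit of a Borel subgroup. The group $\GL(V)\times\SL_2$ acts on $\wQ_d$, but it has no dense orbit once $d$ is large. Without such an orbit, a moduli space built by iterated blowups need not be a Mori dream space, as $\overline M_{0,n}$ shows \cite{CT}.

We prove that both facts nevertheless hold for complete quotients. The answer is expressed in terms of the following objects from the Bethe ansatz.

\begin{defn}\label{def}
Let $t\ge0$ and let $\lambda$ be a partition of $kt$ with at most $n$ parts. A configuration of type $\lambda$ is an array $\nu=(\nu_{i,a})$, $0<i<n$, $1\le a\le d$, of nonnegative integers, with weakly decreasing rows and with row sums
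\begin{equation}\label{rowsum}
\nu_{i,1}+\dots+\nu_{i,d}=t\min(i,k)-(\lambda_1+\dots+\lambda_i).
\end{equation}
Put $\nu_{0,a}=\nu_{n,a}=0$. For $j\ge0$, let $\mu_{i,j}$ be the number of entries equal to $j$ in row $i$, and let
\[
p_{i,j}=t\delta_{ik}+\sum_{a=1}^d\big(\min(j,\nu_{i-1,a})-2\min(j,\nu_{i,a})+\min(j,\nu_{i+1,a})\big).
\]
We attach to $\nu$ the representation
\[
R_\nu=\bigotimes_{\mu_{i,j}>0}\Sym^{\mu_{i,j}}\big(\Sym^{p_{i,j}}\Bbbk^2\big)
\]
of $\SL_2$, which is zero if one of these $p_{i,j}$ is negative. Finally, $o_s(\nu)$ denotes the sum of the $s$ smallest entries in row $k$.
\end{defn}

Let $H$ be the hyperplane class of the Pl\"ucker map $Q_d\to\PP(\bigwedge^kV\otimes H^0(\cO(d)))$, and let $S_\lambda$ denote the Schur functor. Our main result is

\begin{thm}\label{main}
For all integers $t,m_1,\dots,m_d\ge0$, there is an isomorphism of representations of $\GL(V)\times\SL_2$
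\[
H^0\Big(\wQ_d,\ tH-\sum_{s=1}^dm_sD_s\Big)\cong\bigoplus_\lambda\ \bigoplus_\nu\ S_\lambda V^\vee\otimes R_\nu,
\]
where $\nu$ runs over the configurations of type $\lambda$ with $o_s(\nu)\ge m_s$ for all $s$.
\end{thm}

The Picard group of $Q_d$ has a second generator when $k>1$. Theorem \ref{general} gives the sections of all the remaining line bundles, by the same formula applied to $\Gr(d,2d)$. From this we deduce

\begin{thm}\label{mds}
The variety $\wQ_d$ is a Mori dream space for all $k$, $n$ and $d$.
\end{thm}

\begin{cor}\label{unparam}
For all $k$, $n$ and $d$, the stack $[\mathring Q_d/\PGL_2]$ of unparametrized rational curves of degree $d$ in $\Gr(k,V)$ is the complement of a normal crossing divisor in a smooth proper Deligne--Mumford stack whose coarse space is a Mori dream space.
\end{cor}

For $k=1$, Theorem \ref{main} is a statement in elimination theory. It describes the polynomials in the coefficients of $n$ binary forms which, for each $s$, vanish to order at least $m_s$ when the forms have $s$ common roots. For example, take three binary cubics and $\lambda=(2,2,2)$. The cubics determine a point of the dual $\PP^3$, and the polynomials of type $\lambda$ are the ten quadrics on that space. Two configurations contribute. Both have second row $(2,0,0)$, and their first rows are $(2,2,0)$ and $(2,1,1)$. They give $\Sym^6\Bbbk^2$ and $\Sym^2\Bbbk^2$. The latter is the net of quadrics through the twisted cubic, which vanishes to orders $1,2,4$ along $Z_1,Z_2,Z_3$.

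Ito \cite{Ito} proved that $Q_d$ itself is a Mori dream space; see \cite{GI} for Quot schemes in higher genus. For the Kontsevich compactification, finite generation in degree four is a recent result of Massarenti \cite{Ma2}. When no vanishing is imposed, the characters that occur here have been studied before. The case $k=1$, $m=0$ of Theorem \ref{main} is Kirillov's formula for generalized Gaussian polynomials \cite{Ki}. In general the case $m=0$ involves two-row Kronecker coefficients, for which see \cite{GF}, and characters of line bundles on quasimap spaces are computed in \cite{BF}. What is new is the simultaneous control of all $d$ orders of vanishing, which is what passing from $Q_d$ to $\wQ_d$ requires.

To prove Theorem \ref{main}, we expand a section in the residues of a rational curve, using a version of the coordinates of \cite{FKMM}. The exponents are configurations, and each leading coefficient lies in some $R_\nu$. A count of dimensions as $d\to\infty$ shows that every element of $R_\nu$ occurs. The first step is modelled on the filtrations of Stoyanovsky--Feigin \cite{SF} and Ardonne--Kedem \cite{AK}, and the count uses the theorem of Kirillov--Schilling--Shimozono \cite{KSS}. Our proof of finite generation resembles the one for Coulomb branches in \cite{BFN}. We treat only the projective line, and we do not compute higher cohomology.

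\section{The orders of vanishing along the boundary}

\begin{notation}
We fix the following.
\begin{enumerate}
\item $z$ is the affine coordinate on $\PP^1$.
\item $e_1,\dots,e_n$ is the standard basis of $V$, with dual basis $e_i^\vee$. We put $V'=\langle e_1,\dots,e_k\rangle$ and $V''=\langle e_{k+1},\dots,e_n\rangle$.
\item $N\subset\GL(V)$ is the group of all $g$ with $ge_i\in e_i+\langle e_{i+1},\dots,e_n\rangle$ for every $i$.
\item $v_s$ is the order of vanishing along $Z_s$. For a space $M$ of sections and $m\in\ZZ^d$, we put $M(m)=\{\sigma\in M\,|\,v_s(\sigma)\ge m_s\text{ for all }s\}$.
\end{enumerate}
\end{notation}

Our $Z_s$ is the scheme $Z_{d,d-s}$ of \cite{Shao,HS}. It is irreducible and $Z_s\setminus Z_{s+1}$ is smooth (\cite{Shao}, Section 4). Thus $v_s(\sigma)$ is the multiplicity of $\sigma$ at a general point of $Z_s$. We compute it in a chart.

Let $T$ be the variety of tuples $(X_0,(w_a,b_a,c_a)_{1\le a\le d})$, where $X_0\in\Hom(V',V'')$, the $w_a\in\Bbbk$ are distinct, $b_a\in V'^\vee$ satisfies $b_a(e_k)=1$, and $c_a\in V''$. Set
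\[
X(z)=X_0+\sum_a\frac{c_a\otimes b_a}{z-w_a}.
\]
Let $E$ be the sheaf of sections $x$ of $V'\otimes\cO$ with $b_a(x(w_a))=0$ for all $a$, embedded in $V\otimes\cO$ by $x\mapsto x+Xx$. This defines a morphism $T\to Q_d$, with Pl\"ucker vector
\begin{equation}\label{plucker}
\pi(z)=\prod_a(z-w_a)\cdot(e_1+X(z)e_1)\wedge\dots\wedge(e_k+X(z)e_k).
\end{equation}

\begin{lemma}\label{chart}
The morphism $T\to Q_d$ is \'etale. The preimage of $Z_s$ is the locus where at least $s$ of the vectors $c_a$ vanish.
\end{lemma}
\begin{proof}
The projection of $E$ to $V'\otimes\cO$ determines the pairs $(w_a,b_a)$ up to order, and $E$ determines $X$. So the quotient of $T$ by the free action of the symmetric group injects into $Q_d$. Both are smooth of dimension $nd+kr$, so this injection is an open immersion by Zariski's main theorem.

The sheaf $E$ is a subbundle away from the $w_a$. Near $w_a$ it is generated by $\ker b_a$ and $(z-w_a)e_k$, and the last generator has value $c_a$ at $w_a$. Hence $F$ has torsion at $w_a$ exactly when $c_a=0$, and then the torsion has length one.
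\end{proof}

In particular $Z_s$ has codimension $rs$, and at its general point the torsion is supported at $s$ distinct points.

\begin{lemma}\label{sections}
Let $L\in\Pic Q_d$ and $m\in\ZZ^d$, with $m_1\ge0$ if $r=1$. Then
\[
H^0\Big(\wQ_d,L-\sum m_sD_s\Big)=H^0(Q_d,L)(m).
\]
\end{lemma}
\begin{proof}
Over $Q_d\setminus Z_{s+1}$, the blowups preceding that of $Z_s$ are isomorphisms, and $Z_s$ is smooth. So the valuation of $D_s$ is $v_s$. Hence the left side consists of the sections of $L$ over $\mathring Q_d$ with $v_s\ge m_s$ for all $s$. By the hypothesis such a section is regular in codimension one on $Q_d$, and so it is regular.
\end{proof}

Let $K_d\subset\bigwedge^kV\otimes\Bbbk[z]_{\le d}$ be the affine cone over the Pl\"ucker image of $Q_d$. The Pl\"ucker map is birational onto its image, and $K_d$ is normal by Sottile--Sturmfels \cite{SS}. Therefore
\[
A_t:=H^0(Q_d,tH)
\]
is the space of homogeneous polynomial functions of degree $t$ on $K_d$. We write
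\[
A_t=\bigoplus_\lambda S_\lambda V^\vee\otimes M_\lambda,
\]
where $\lambda$ runs over the partitions of $kt$ with at most $n$ parts. Here $M_\lambda$ is the space of $N$-invariant $\sigma\in A_t$ with $\sigma(g\pi)=g_1^{\lambda_1}\cdots g_n^{\lambda_n}\sigma(\pi)$ for all diagonal $g$. Since $Z_s$ is stable under $\GL(V)\times\SL_2$, we have $A_t(m)=\bigoplus S_\lambda V^\vee\otimes M_\lambda(m)$, and $M_\lambda(m)$ is a representation of $\SL_2$.

\section{The expansion of a section}

\subsection{A family of rational curves}

Take variables $w_{i,a}$ and $y_{i,a}$, for $0<i<n$ and $1\le a\le d$. Starting from $\bc_n=e_n$ and $\bb_1=e_1^\vee$, define vectors and covectors by
\begin{align*}
\bc_i(z)&=e_i+\sum_a\frac{y_{i,a}}{z-w_{i,a}}\,\bc_{i+1}(w_{i,a})&&(k<i<n),\\
\bb_{i+1}(z)&=e_{i+1}^\vee+\sum_a\frac{y_{i,a}}{z-w_{i,a}}\,\bb_i(w_{i,a})&&(0<i<k).
\end{align*}
Then set
\[
\theta(z)=\bc_{k+1}(z)\otimes\bb_k(z),\qquad X(z)=\sum_a\frac{y_{k,a}}{z-w_{k,a}}\,\theta(w_{k,a}).
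\]
This is a family of points of $T$, with $X_0=0$ and $w_a=w_{k,a}$.

Let $\hat\theta(w)$ be the derivation of $\bigwedge V$ induced by $\theta(w)$. It is contraction with $\bb_k(w)$ followed by exterior multiplication by $\bc_{k+1}(w)$. These operators commute. The product $\hat\theta(w)\hat\theta(w')$ is bilinear in $\bb_k(w)\wedge\bb_k(w')$ and $\bc_{k+1}(w)\wedge\bc_{k+1}(w')$, so it is divisible by $(w-w')^2$. In particular $\hat\theta(w)^2=0$. Since $1+X=\exp X$, formula (\ref{plucker}) becomes
\begin{equation}\label{product}
\pi(z)=\prod_a\big(z-w_{k,a}+y_{k,a}\hat\theta(w_{k,a})\big)\,e_1\wedge\dots\wedge e_k.
\end{equation}

The \emph{expansion} of $\sigma\in M_\lambda$ is
\[
\Phi=\sigma(\pi)=\sum_\gamma\Phi_\gamma(w)\,y^\gamma\in\Bbbk(w)[y].
\]
For each $i$ it is symmetric in the $d$ pairs $(w_{i,a},y_{i,a})$. A diagonal matrix $g$ acts on $\pi$ by multiplying it by $g_1\cdots g_k$ and replacing $y_{i,a}$ with $(g_{i+1}/g_i)y_{i,a}$. So every exponent $\gamma$ has the row sums (\ref{rowsum}), and sorting its rows gives a configuration of type $\lambda$. We say that a configuration $\nu$ \emph{occurs} in $\sigma$ if $\Phi_\nu\ne0$.

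\begin{lemma}\label{orders}
If $\sigma\in M_\lambda$ is nonzero, then $\Phi\ne0$ and
\[
v_s(\sigma)=\min\{o_s(\nu)\,|\,\nu\text{ occurs in }\sigma\}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{chart}, $v_s(\sigma)$ is the lowest total degree in $c_1,\dots,c_s$ of the polynomial $\sigma(\pi)$ on $T$. This polynomial does not involve $X_0$, because $\sigma$ is $N$-invariant. Write $c_a=y_{k,a}c_a'$ with $e_{k+1}^\vee(c_a')=1$. Then $v_s(\sigma)$ is the lowest degree in $y_{k,1},\dots,y_{k,s}$. The expansion is obtained by the substitution
\[
b_a=\bb_k(w_{k,a}),\qquad c'_a=\bc_{k+1}(w_{k,a}),
\]
which does not involve the variables $y_{k,a}$. So it suffices to show that this substitution is dominant.

Fix distinct values of all the $w_{i,a}$. Suppose that the $d$ vectors $\bc_{i+1}(w_{i,a})$ form a general $d$-tuple in $e_{i+1}+\langle e_{i+2},\dots,e_n\rangle$, as is trivially true for $i=n-1$. Then the vectors $y_{i,a}\bc_{i+1}(w_{i,a})$ are general in $\langle e_{i+1},\dots,e_n\rangle$. The Cauchy matrix $\big(1/(w_{i-1,b}-w_{i,a})\big)_{a,b}$ is invertible, so the vectors $\bc_i(w_{i-1,b})$ are general in $e_i+\langle e_{i+1},\dots,e_n\rangle$. By induction the $c'_a$ are general. The same argument, with a disjoint set of variables, applies to the $b_a$.
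\end{proof}

\subsection{The leading coefficients}

For configurations of the same type, write $\nu\le\nu'$ if each row of $\nu$ is below the corresponding row of $\nu'$ in the dominance order. Then $o_s(\nu)\ge o_s(\nu')$ for all $s$. Put
\[
\Psi_\nu=\frac{\prod_i\prod_{a<b}(w_{i,a}-w_{i,b})^{2\min(\nu_{i,a},\nu_{i,b})}}{\prod_i\prod_{a,b}(w_{i,a}-w_{i+1,b})^{\min(\nu_{i,a},\nu_{i+1,b})}},\qquad p(i,a)=p_{i,\nu_{i,a}}.
\]
Definition \ref{def} gives
\begin{equation}\label{vacancy}
p(i,a)=t\delta_{ik}-2\nu_{i,a}-\deg_{w_{i,a}}\Psi_\nu.
\end{equation}
Let $\mathfrak S_\nu$ be the group that permutes equal entries within each row of $\nu$. It fixes $\Psi_\nu$. We realize $R_\nu$ as the space of $\mathfrak S_\nu$-invariant polynomials $P(w)$ of degree at most $p(i,a)$ in each $w_{i,a}$. A homogeneous $P$ has weight $2\deg P-\sum p(i,a)$ for the diagonal torus of $\SL_2$.

\begin{prop}\label{leading}
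Let $\sigma\in M_\lambda$, and suppose that no configuration $\nu'>\nu$ occurs in $\sigma$. Then $\Phi_\nu=\Psi_\nu P$ with $P\in R_\nu$. The map $\sigma\mapsto P$ preserves weights for the diagonal torus of $\SL_2$.
\end{prop}
\begin{proof}
\emph{Poles.} Each entry of $y_{k,a}\theta(w_{k,a})$ is a sum of terms, each a monomial in $y$ divided by a product of differences $w_{i,b}-w_{i+1,c}$. In one term such a difference appears at most once, and only if both $y_{i,b}$ and $y_{i+1,c}$ appear. By (\ref{product}), $\Phi_\nu$ has poles only along the hyperplanes $w_{i,b}=w_{i+1,c}$, and there its pole has order at most $\min(\nu_{i,b},\nu_{i+1,c})$.

\emph{Zeros.} Fix $i$ and $a\ne b$. Write $(w,y)$ and $(w',y')$ for the two corresponding pairs of variables. Put
\[
\varepsilon=w-w',\qquad\xi=y+y',\qquad\eta=\varepsilon y',
\]
and let $\mathfrak o$ be the local ring at $(\varepsilon)$ of the polynomial ring in all the $w_{j,c}$.

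We claim that $\pi$ is a polynomial over $\mathfrak o$ in $\xi$, $\eta$ and the other $y_{j,c}$. If $i\ne k$, the two pairs enter $\pi$ only through sums of the form
\[
yf(w)+y'f(w')=\xi f(w)+\eta\,\frac{f(w')-f(w)}{\varepsilon},
\]
where $f(w)$ has entries that are polynomials over $\mathfrak o$ in the other $y_{j,c}$. If $i=k$, they enter through two factors of (\ref{product}), whose product is
\[
(z-w)(z-w')+\big(y(z-w')\hat\theta(w)+y'(z-w)\hat\theta(w')\big)+yy'\hat\theta(w)\hat\theta(w').
\]
In the middle term the coefficients of $y$ and $y'$ agree modulo $\varepsilon$. The last term is a multiple of $\varepsilon^2yy'=\eta(\varepsilon\xi-\eta)$. This proves the claim.

Let $G(y,y')\in\mathfrak o[\xi,\eta]$ be the coefficient in $\Phi$ of the monomial $\prod y_{j,c}^{\nu_{j,c}}$ in the other variables. It is homogeneous of degree $\nu_{i,a}+\nu_{i,b}$. Let $u=\min(\nu_{i,a},\nu_{i,b})$. A monomial of $G$ with an exponent less than $u$ would give, after sorting, a configuration $\nu'>\nu$. So $G$ is divisible by $(yy')^u$, and hence by $\eta^u(\varepsilon\xi-\eta)^u$, over the fraction field of $\mathfrak o$. The latter polynomial is monic in $\eta$ up to sign, so the quotient lies in $\mathfrak o[\xi,\eta]$. Therefore $G\in\varepsilon^{2u}\mathfrak o[y,y']$, and $\Phi_\nu$ vanishes to order at least $2u$ along $w=w'$.

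It follows that $P=\Phi_\nu/\Psi_\nu$ is a polynomial. It is $\mathfrak S_\nu$-invariant by the symmetry of $\Phi$.

\emph{Degrees.} Fix $(i,a)$, write $w=w_{i,a}$, and substitute $y_{i,a}=w^2x$. Then
\[
\frac{y_{i,a}}{z-w}+wx=\frac{xz}{z/w-1}.
\]
Define $g\in N$ as follows.
\begin{itemize}
\item If $i=k$, let $g=1+wx\,\theta(w)$.
\item If $i>k$, let $g$ send $e_i$ to $e_i+wx\,\bc_{i+1}(w)$ and fix the other $e_j$.
\item If $i<k$, let $g$ send $e_{i+1}^\vee$ to $e_{i+1}^\vee+wx\,\bb_i(w)$ and fix the other $e_j^\vee$.
\end{itemize}
In each case $g\pi$ is given by the same recursion as $\pi$, with the fraction $y_{i,a}/(z-w)$ replaced by $xz/(z/w-1)$. The new fraction is regular at $w=\infty$, and so is the factor $\theta(w)$, $\bc_{i+1}(w)$ or $\bb_i(w)$ that it multiplies. The only other appearance of $w$ is the factor $z-w$ of (\ref{plucker}) when $i=k$. So $w^{-\delta_{ik}}g\pi$ is regular at $w=\infty$. Since $\Phi=\sigma(g\pi)$, we get
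\[
\deg_w\Phi_\nu\le t\delta_{ik}-2\nu_{i,a}.
\]
By (\ref{vacancy}), $P\in R_\nu$.

\emph{Weights.} Multiplying all $w_{i,a}$ and $y_{i,a}$ by $\tau$ replaces $\pi(z)$ with $\tau^d\pi(z/\tau)$. So $\sigma$ has weight $2u-td$ exactly when $\Phi$ is homogeneous of degree $u$. In that case $u=\sum\nu_{i,a}+\deg\Psi_\nu+\deg P$. Each linear factor of $\Psi_\nu$ involves two variables, so summing (\ref{vacancy}) gives $\sum p(i,a)=td-2\sum\nu_{i,a}-2\deg\Psi_\nu$. Hence $2u-td=2\deg P-\sum p(i,a)$.
\end{proof}

\section{The sections: a first case}

Choose a total order $\preceq$, refining $\le$, on the configurations of type $\lambda$. Let $M_{\preceq\nu}\subset M_\lambda$ be the space of sections in which only configurations $\preceq\nu$ occur, and define $M_{\prec\nu}$ likewise. By Lemma \ref{orders} this filtration starts at zero. Proposition \ref{leading} gives injections
\begin{equation}\label{injection}
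M_{\preceq\nu}/M_{\prec\nu}\hookrightarrow R_\nu.
\end{equation}
We show that they are bijective by letting $d$ vary, with $k$, $n$ and $t$ fixed.

\begin{notation}
A superscript $d$ indicates the degree. Configurations for different $d$ are identified by appending zeros, and for $d\ge kt$ the set of configurations of type $\lambda$ no longer changes. If row $k$ of $\nu$ has $l$ nonzero entries, then
\[
R^d_\nu=R'_\nu\otimes\Sym^{d-l}(\Sym^t\Bbbk^2),
\]
where $R'_\nu$ is the product of the factors with $j\ge1$. It does not depend on $d$.
\end{notation}

\begin{thm}[\cite{KSS}]\label{kss}
For $d\ge kt$, the multiplicity of $S_\lambda V$ in $(\bigwedge^kV)^{\otimes t}$ is $\sum_\nu\dim R'_\nu$, summed over the configurations of type $\lambda$.
\end{thm}

This is the quasi-particle formula of \cite{KSS}, Section 2, at $q=1$. The sum there is over those $\nu$ with $p_{i,j}\ge0$ for all $j\ge1$, whereas $R'_\nu\neq0$ only asks for this when $\mu_{i,j}>0$. The two conditions agree. Indeed, the sequence $0,p_{i,1},p_{i,2},\dots$ is concave except at the indices $j$ with $\mu_{i,j}>0$, and it is eventually equal to $\lambda_i-\lambda_{i+1}\ge0$.

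\begin{lemma}\label{lower}
There is an integer $d_1$ such that $\dim A^d_t\ge\binom nk^t\binom{d-d_1+t}{t}$ for all $d\ge d_1$.
\end{lemma}
\begin{proof}
The dual of $A^d_t$ is the span of the tensors
\[
\pi(z_1)\otimes\dots\otimes\pi(z_t)\in(\textstyle\bigwedge^kV)^{\otimes t}[z_1,\dots,z_t],\qquad\pi\in K_d.
\]
If $\pi\in K_d$ and $f(z)$ has degree at most $j$, then $f\pi\in K_{d+j}$, as one sees by passing to a subsheaf of $E$ of colength $j$.

Fix distinct $x_1,\dots,x_t\in\Bbbk$. By interpolation of matrices, any $t$ coordinate subspaces in $\Gr(k,V)$ are the values at $x_1,\dots,x_t$ of some map from $\PP^1$. So for some $d_1$ there are $\binom nk^t$ elements of $K_{d_1}$ whose tensors form a basis at $(x_1,\dots,x_t)$. These tensors are linearly independent over $\Bbbk[z_1,\dots,z_t]$. Replacing $\pi$ by $f\pi$ multiplies its tensor by $f(z_1)\cdots f(z_t)$. For $\deg f\le d-d_1$, these products span a space of dimension $\binom{d-d_1+t}{t}$.
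\end{proof}

\begin{prop}\label{onto}
The injections (\ref{injection}) are bijective, for every $d$ and every choice of $\preceq$.
\end{prop}
\begin{proof}
The case $t=0$ is trivial, so let $t\ge1$. Let $d_0$ be the given degree. For each $\lambda$, choose a total order refining $\le$ on the configurations of all degrees, extending the given one. Let $G^d_\nu\subset R^d_\nu$ be the image of (\ref{injection}).

For $x\in\Bbbk$ and $\sigma\in M^{d+1}_\lambda$, the function $\pi\mapsto\sigma((z-x)\pi)$ lies in $M^d_\lambda$. By (\ref{product}), its expansion is obtained from that of $\sigma$ by setting $w_{k,d+1}=x$ and $y_{i,d+1}=0$ for all $i$. So this operation preserves the filtration, and the substitution $w_{k,d+1}=x$ maps $G^{d+1}_\nu$ into $G^d_\nu$.

Now dualize. Let $S$ be the symmetric algebra on $(\Bbbk[w]_{\le t})^\vee$, a polynomial ring in $t+1$ variables. Then $(R^d_\nu)^\vee=(R'_\nu)^\vee\otimes S_{d-l}$. The transpose of our substitution is multiplication by the linear form ``evaluation at $x$'', and these forms span $S_1$. Hence the annihilators $(G^d_\nu)^\perp$, for $d\ge d_0$, form a submodule of the free $S$-module $(R'_\nu)^\vee\otimes S$.

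Suppose that $G^{d_0}_\nu\ne R^{d_0}_\nu$ for some $\nu$. Then this submodule is nonzero, so $G^d_\nu$ has codimension at least $\binom{d-d_0+t}{t}$ in $R_\nu^d$ for all $d\ge d_0$. Summing over all $\lambda$ and $\nu$, and using Theorem \ref{kss}, we get
\[
\limsup_{d\to\infty}\frac{\dim A^d_t}{d^t/t!}\le\sum_\lambda\dim S_\lambda V\sum_\nu\dim R'_\nu-1=\binom nk^t-1.
\]
This contradicts Lemma \ref{lower}.
\end{proof}

\begin{cor}\label{first}
For every $m\in\ZZ^d$, the representation $M_\lambda(m)$ of $\SL_2$ is isomorphic to $\bigoplus R_\nu$, summed over the configurations of type $\lambda$ with $o_s(\nu)\ge m_s$ for all $s$.
\end{cor}
\begin{proof}
These configurations form a set $\Omega$ that is closed downwards for $\le$. So we may choose $\preceq$ with $\Omega$ as an initial segment. By Lemma \ref{orders}, $M_\lambda(m)$ is the corresponding step of the filtration. By Propositions \ref{leading} and \ref{onto}, it has the same character as $\bigoplus_{\nu\in\Omega}R_\nu$.
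\end{proof}

Together with Lemma \ref{sections}, this proves Theorem \ref{main}.

\section{The sections: the general case}

We reduce an arbitrary line bundle to the first case by presenting quotient sheaves as cokernels of matrix pencils.

\subsection{The spaces $C_\rho$}

Let $W=\Bbbk^d$. For $h>d$, let $P_h=\Hom(W\otimes\Bbbk^2,\Bbbk^h)$. We view its points as pencils $\phi(z):W\to\Bbbk^h$, or as maps $W\otimes\cO(-1)\to\cO^h$. Let $Y_s\subset P_h$ be the closure of the union of the linear spaces
\begin{equation}\label{linear}
\{\phi\,|\,\phi(w_1)x_1=\dots=\phi(w_s)x_s=0\},
\end{equation}
where the $w_a\in\Bbbk$ are distinct and the $x_a\in W$ are linearly independent. It is irreducible. We write $v_s$ also for the order of vanishing along $Y_s$.

By the Cauchy formula,
\[
\Bbbk[P_h]^{\SL(W)}=\bigoplus_\rho C_\rho\otimes S_\rho(\Bbbk^h)^\vee,\qquad C_\rho=S_\rho(W\otimes\Bbbk^2)^{\SL(W)},
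\]
where $\rho$ has at most $h$ parts. The space $C_\rho$ is zero unless $\rho$ has at most $2d$ parts and $|\rho|=de$ for an integer $e$. We realize $C_\rho$ as the space of highest weight vectors for $\GL_h$, that is, inside the ring generated by the minors formed from initial rows.

\begin{lemma}\label{shift}
\begin{enumerate}
\item The subspace $C_\rho(m)\subset C_\rho$ does not depend on $h$.
\item Let $\Delta\in C_{(1^{2d})}$ be the determinant on $P_{2d}$. For $j\ge0$, multiplication by $\Delta^j$ is an isomorphism from $C_\rho(m)$ to $C_{\rho+(j^{2d})}(m')$, where $m'_s=m_s+js$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The projection $P_{h+1}\to P_h$ identifies the two realizations of $C_\rho$. It maps each space (\ref{linear}) onto the corresponding space in $P_h$, so it sends a general point of $Y_s$ to a general point of $Y_s$. Pullback by a linear projection preserves multiplicities.

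(2) Multiplication by $\Delta^j$ is an isomorphism $C_\rho\to C_{\rho+(j^{2d})}$. A general point of (\ref{linear}) in $P_{2d}$ is a square matrix of corank $s$, so $v_s(\Delta)=s$.
\end{proof}

\subsection{The line bundles on $\wQ_d$}

Now put $h=d+r$. Every quotient $F$ has the canonical resolution
\[
0\to H^0(F(-1))\otimes\cO(-1)\to H^0(F)\otimes\cO\to F\to0,
\]
and this holds in families \cite{Str}. The spaces $H^0(F)$ and $H^0(F(-1))$ form vector bundles $\mathcal W_0$ and $\mathcal W_1$ on $Q_d$, of ranks $h$ and $d$. Their joint frame bundle is thus the open set
\[
U\subset P_h\times\Hom(V,\Bbbk^h)
\]
of pairs $(\phi,\psi)$ such that $\phi$ is injective as a map of sheaves and the image of $\psi$ generates its cokernel. Since $\Pic U=0$, every line bundle on $Q_d$ has the form
\[
L_{t,e}=t\det\mathcal W_0-e\det\mathcal W_1.
\]
Taking determinants in the resolution shows that $L_{1,1}\cong H$; their natural linearizations differ by $\det V$. If $k=1$, then $Q_d$ is a projective space with hyperplane class $H$. If $r=1$, then $D_1$ is not exceptional over $Q_d$. Therefore every line bundle on $\wQ_d$ can be written as
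\begin{equation}\label{normal}
L_{t,e}-\sum m_sD_s,\qquad\text{with $e=t$ if $k=1$, and $m_1=0$ if $r=1$.}
\end{equation}

\begin{prop}\label{pencil}
Assume that $e=t$ if $k=1$. Then the sections of $L_{t,e}$ are polynomials in $(\phi,\psi)$, and for every $m\in\ZZ^d$,
\[
H^0(Q_d,L_{t,e})(m)=\bigoplus_\rho S_{(t-\rho_h,\dots,t-\rho_1)}V\otimes C_\rho(m),
\]
where $\rho$ runs over the partitions of $de$ with at most $h$ parts and with $\rho_1\le t$.
\end{prop}
\begin{proof}
The sections are the regular functions $\sigma$ on $U$ with
\[
\sigma(g\phi g'^{-1},g\psi)=\det(g)^t\det(g')^{-e}\sigma(\phi,\psi),\qquad g\in\GL_h,\ g'\in\GL(W).
\]
The pencils that are not injective have codimension at least $r+1\ge2$. The pairs for which $(\phi(z),\psi)$ has rank less than $h$ at some $z\in\PP^1$ have codimension at least $k$. So if $k\ge2$, then $\sigma$ is a polynomial. If $k=1$, then $\sigma$ is a polynomial in the Pl\"ucker coordinates. These are coefficients of maximal minors of $(\phi(z),\psi)$, so $\sigma$ is again a polynomial.

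Over a general point of $Z_s$, the pencil has kernel vectors at $s$ distinct points. They are linearly independent. Otherwise the maximal minors of $\phi$ restricted to their span would have $s$ zeros and degree less than $s$, and $\phi$ would not be injective. Conversely, a point of $U$ whose pencil lies in (\ref{linear}) maps to $Z_s$. So the preimage of $Z_s$ is the nonempty open subset $U\cap(Y_s\times\Hom(V,\Bbbk^h))$ of $Y_s\times\Hom(V,\Bbbk^h)$, and the two meanings of $v_s$ agree.

It follows that $H^0(Q_d,L_{t,e})(m)$ is the part of
\[
\bigoplus_{|\rho|=de}C_\rho(m)\otimes S_\rho(\Bbbk^h)^\vee\ \otimes\ \bigoplus_\kappa S_\kappa(\Bbbk^h)^\vee\otimes S_\kappa V
\]
on which $\GL_h$ acts by $\det^{-t}$. This character occurs in $S_\rho(\Bbbk^h)^\vee\otimes S_\kappa(\Bbbk^h)^\vee$ only if $\kappa_i=t-\rho_{h+1-i}$ for all $i$, and then it occurs once.
\end{proof}

The spaces $C_\rho(m)$ do not depend on $k$ or $n$, so we may compute them on any one Grassmannian. Take $(k,n)=(d,2d)$ and $e=t$, so that $V=\Bbbk^h$. Setting $\psi=1$ is the equivariant ring homomorphism $\sigma\mapsto\sigma(\bigwedge^d\phi)$. It maps the summand indexed by $\rho$ in Proposition \ref{pencil} isomorphically onto $C_\rho(m)\otimes S_\rho V^\vee$. Passing to $N$-invariants, we obtain

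\begin{cor}\label{middle}
For $\Gr(d,2d)$ there are isomorphisms $M_\rho(m)\cong C_\rho(m)$, compatible with products, for all partitions $\rho$ of $de$ with at most $2d$ parts and with $\rho_1\le e$.
\end{cor}

\begin{thm}\label{general}
Write a line bundle $L$ on $\wQ_d$ in the form (\ref{normal}). Then, as a representation of $\GL(V)\times\SL_2$,
\[
H^0(\wQ_d,L)\cong\bigoplus_\rho\ \bigoplus_\nu\ S_{(t-\rho_{d+r},\dots,t-\rho_1)}V\otimes R_\nu.
\]
Here $\rho$ runs over the partitions of $de$ with at most $\min(d+r,2d)$ parts and with $\rho_1\le t$. Given $\rho$, put $j=\max(0,\rho_1-e)$. Then $\nu$ runs over the configurations of type $\rho+(j^{2d})$, formed with $(d,2d,e+2j)$ in place of $(k,n,t)$, such that $o_s(\nu)\ge m_s+js$ for all $s$.
\end{thm}
\begin{proof}
Apply Lemma \ref{sections} and Proposition \ref{pencil}. By Lemma \ref{shift}, we may replace $C_\rho(m)$ with $C_{\rho+(j^{2d})}(m')$. The new partition has size $d(e+2j)$ and first part $\rho_1+j\le e+2j$. So Corollaries \ref{middle} and \ref{first} apply.
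\end{proof}

The top self-intersection of an ample class is its volume. Hence Theorem \ref{general} also determines all intersection numbers of divisors on $\wQ_d$. For instance, let $n=2$, so that $\mathring Q_d$ is the space of rational functions of degree $d$. A configuration then has a single row, and the dimension given by Theorem \ref{main} is a Riemann sum. In the limit,
\[
\vol\Big(tH-\sum m_sD_s\Big)=(2d+1)!\int\Big(t-2\sum_ax_a\Big)\prod_a\Big(t-2\sum_b\min(x_a,x_b)\Big)\,dx,
\]
integrated over the polytope $0\le x_1\le\dots\le x_d$, $\ 2\sum x_a\le t$, $\ x_1+\dots+x_s\ge m_s$.

\section{The Cox ring}

We will use a standard consequence of Gordan's lemma. If a finitely generated algebra is graded by a lattice, then its part supported on a rational polyhedral cone, or on a subgroup, is finitely generated.

\begin{prop}\label{fg}
The algebra $\mathcal M=\bigoplus_\lambda\bigoplus_{m\in\ZZ^d}M_\lambda(m)$, where the sum includes all $t\ge0$, is finitely generated.
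\end{prop}
\begin{proof}
Order the monomials $y^\gamma$ lexicographically, reading $\gamma$ row by row. By symmetry, the leading exponent of an expansion is a configuration $\nu$, and no $\nu'>\nu$ occurs. By Lemma \ref{orders} and Proposition \ref{leading}, the leading terms of the elements of $M_\lambda(m)$ span a subspace of
\[
\bigoplus_{o_s(\nu)\ge m_s\ \forall s}\Psi_\nu R_\nu\,y^\nu.
\]
This subspace has the same dimension as $M_\lambda(m)$, so it is the whole space by Corollary \ref{first}. The algebra of leading terms is therefore
\[
\gr\mathcal M=\bigoplus_{(t,m,\nu)\in\Sigma}\Psi_\nu R_\nu\,y^\nu.
\]
Here $\Sigma$ is the set of lattice points of a rational polyhedral cone. It is defined by the conditions that the rows of $\nu$ be nonnegative and weakly decreasing, that $o_s(\nu)\ge m_s$, and that the vector $\lambda$ of size $kt$ given by (\ref{rowsum}) be a partition.

Let $\overline R_\nu\supset R_\nu$ be the space of all polynomials of degree at most $p(i,a)$ in each $w_{i,a}$, with no symmetry condition. Put
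\[
\mathcal B=\bigoplus_{(t,m,\nu)\in\Sigma}\Psi_\nu\overline R_\nu\,y^\nu.
\]
This is an algebra. Indeed, $\Psi_\nu\Psi_{\nu'}/\Psi_{\nu+\nu'}$ is a polynomial, because the exponents in the numerator of $\Psi_\nu$ are additive in $\nu$ and those in the denominator are superadditive. By (\ref{vacancy}), the degree conditions say that $\deg_{w_{i,a}}(\Psi_\nu P)\le t\delta_{ik}-2\nu_{i,a}$, and these are preserved by products.

The hyperplanes $\nu_{i,a}=\nu_{i+1,b}$ cut $\Sigma$ into finitely many closed cones. On each of them, $\Psi_\nu$ is multiplicative and the $p(i,a)$ are linear. So the corresponding part of $\mathcal B$ has the multiplicative basis $\Psi_\nu w^uy^\nu$, indexed by the lattice points $(t,m,\nu,u)$ of the rational cone $0\le u_{i,a}\le p(i,a)$. Hence $\mathcal B$ is finitely generated.

An element $\Psi_\nu Py^\nu$ of $\mathcal B$ is a root of the monic polynomial
\[
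\prod_{g\in\mathfrak S_\nu}\big(x-\Psi_\nu\,g(P)\,y^\nu\big),
\]
whose coefficients lie in $\gr\mathcal M$. Thus $\mathcal B$ is integral over $\gr\mathcal M$. By the Artin--Tate lemma, $\gr\mathcal M$ is finitely generated. Each $M_\lambda(m)$ involves only finitely many $\nu$, so lifts of homogeneous generators of $\gr\mathcal M$ generate $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mds}]
Let $\mathcal C=\bigoplus_{\rho,m}C_\rho(m)$, and let $\mathcal C'$ be its part with $d\rho_1\le|\rho|$. By Corollary \ref{middle} and Proposition \ref{fg}, $\mathcal C'$ is finitely generated. Regard $\Delta$ as an element of $\mathcal C'$ with $m_s=s$. By Lemma \ref{shift}(2), $\mathcal C$ is the part of $\mathcal C'[\Delta^{-1}]$ with $\rho_{2d}\ge0$. So $\mathcal C$ is finitely generated.

Let $h=d+r$ and put
\[
\mathcal P=\bigoplus_{m\in\ZZ^d}\Bbbk[P_h]^{\SL(W)}(m).
\]
By Lemma \ref{shift}(1), the algebra of highest weight vectors for $\GL_h$ in $\mathcal P$ is the part of $\mathcal C$ with $\rho_{h+1}=0$. It is therefore finitely generated. The $\GL_h$-modules spanned by its generators generate a subalgebra of $\mathcal P$ that contains all highest weight vectors, and so they generate $\mathcal P$. By Hilbert's theorem, the algebra
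\[
\big(\mathcal P\otimes\Bbbk[\Hom(V,\Bbbk^h)]\big)^{\SL_h}
\]
is finitely generated.

This algebra is graded by $(t,e,m)\in\ZZ^{d+2}$. The degrees allowed in (\ref{normal}) form a subgroup that surjects onto $\Pic\wQ_d$. By Lemma \ref{sections} and Proposition \ref{pencil}, the graded pieces in these degrees are the spaces of sections of the corresponding line bundles. Restricting to a subgroup that maps isomorphically onto $\Pic\wQ_d$ modulo torsion, we see that the Cox ring is finitely generated. Since $\wQ_d$ is smooth and projective with finitely generated Picard group, it is a Mori dream space by \cite{HK}, Proposition 2.9.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unparam}]
Let $\mathbb G_m\subset\SL_2$ be the diagonal torus. At a fixed point of $Q_d$, the saturation of $E$ defines a $\mathbb G_m$-invariant map to the Grassmannian, which must be constant. So the fixed locus, which is smooth, lies in the smooth variety $Z_d$. Hence the normal space to $Z_d$ at a fixed point has no zero weight.

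Every line bundle on $\wQ_d$ has a unique $\SL_2$-linearization. Taking its weight on a component of the fixed locus of $\wQ_d$ gives finitely many linear forms on $\Pic\wQ_d$. By the previous paragraph, none of them vanishes on the pullback of the exceptional divisor of the first blowup. The class $H$ is nef. So we can choose an ample class $L$ on which none of these forms vanishes, so close to the ray of $H$ that each form which is nonzero on $H$ has the same sign on $L$.

By the Hilbert--Mumford criterion, every $L$-semistable point is stable. The Pl\"ucker vector of a point of $\mathring Q_d$ vanishes nowhere on $\PP^1$. So it has nonzero components of weights $d$ and $-d$ for every maximal torus of $\SL_2$. By the choice of $L$, all points of $\mathring Q_d$ are stable.

Thus $[\wQ_d^{\,\rm st}/\PGL_2]$ is a smooth proper Deligne--Mumford stack, in which $[\mathring Q_d/\PGL_2]$ is the complement of a normal crossing divisor. Its coarse space is projective and $\mathbb Q$-factorial. By \cite{Ba}, a projective good quotient, by a reductive group, of an open subset of a normal variety with finitely generated Cox ring again has finitely generated Cox ring. Theorem \ref{mds} now gives the result.
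\end{proof}

\end{document}
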